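\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Scattering and Blow-Up Above the Ground State]{A Short Proof of Scattering and Blow-Up in Both Time Directions Above the Ground State for the Focusing Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miller's criteria for scattering and blow-up above the ground state for the intercritical focusing nonlinear Schr\"odinger equation. The main step is a one-variable barrier argument which bounds the potential energy by a negative power of the variance. This gives decay at the linear rate, and scattering then follows directly from the Strichartz estimates. Neither concentration-compactness nor a Morawetz estimate is used, and no earlier scattering theorem is invoked.
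\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long time behavior of solutions $u:\R^N\times I\to\mathbb{C}$ of the focusing nonlinear Schr\"odinger equation
\begin{equation}\tag{NLS}
iu_t+\Delta u=-|u|^{p-1}u,\qquad u(x,0)=u_0(x),
\end{equation}
where $N\ge2$ and the power $p>1$ is intercritical:
\[
0<s_c<1,\qquad s_c=\frac N2-\frac2{p-1}.
\]
Miller \cite{Miller24} showed that angular momentum can be used to decide the behavior, in both time directions, of certain solutions far above the ground state. Our purpose is to prove his theorems by elementary means. We first fix notation and state the classical facts on which the proof depends.

We write $\norm{\cdot}_r$ for the norm of $L^r(\R^N)$, and always assume that $u_0\in H^1\setminus\{0\}$ and $|x|u_0\in L^2$. There is a unique maximal solution $u\in C(I;H^1)$, $I=(T_*,T^*)$. If an endpoint of $I$ is finite, then $\norm{\nabla u(t)}_2\to\infty$ there, and $u$ is said to \emph{blow up} in that time direction \cite[Chapter 4]{Cazenave03}. The solution \emph{scatters} forward in time if $T^*=\infty$ and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$, and similarly backward in time. The mass $\norm{u}_2^2$, the energy and the angular momentum,
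\[
E[u]=\frac12\norm{\nabla u}_2^2-\frac1{p+1}\norm{u}_{p+1}^{p+1},
\qquad
\M[u]=2\int\im[\overline u\,\nabla u]\wedge x\,dx,
\]
are conserved \cite{SulemSulem99}. Here $h\wedge x$ is the vector with components $h_jx_l-h_lx_j$, $j<l$.

Throughout, we set
\[
a=\frac{N(p-1)}4,\qquad \sigma=\frac{1-s_c}{s_c},\qquad r=p+1,\qquad q=\frac ra .
\]
The condition $0<s_c<1$ says that $a>1$ and $q>2$. Since $\frac2q=N(\frac12-\frac1r)$, the pair $(q,r)$ is admissible. Thus $u\in L^q_{\mathrm{loc}}(I;W^{1,r})$ \cite[Section 4.4]{Cazenave03}, and the Strichartz estimates \cite[Theorem 2.3.3]{Cazenave03} give, for $J=[T,T']$ and with $C$ independent of $J$,
\begin{equation}\label{eq:strichartz}
\Big\lVert e^{i(t-T)\Delta}f+\int_T^te^{i(t-s)\Delta}g(s)\,ds\Big\rVert_{L^q(J;W^{1,r})\cap L^\infty(J;H^1)}
\le C\norm{f}_{H^1}+C\norm{g}_{L^{q'}(J;W^{1,r'})}.
\end{equation}

\subsection{The Ground State Soliton}
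Let $Q\in H^1$ be the positive radial solution of $\Delta Q-Q+Q^p=0$, and let $u_Q=e^{it}Q$. (The soliton in \cite{Miller24} is a rescaling of this one, and only its scale invariant quantities are used.) The sharp Gagliardo--Nirenberg inequality \cite{Weinstein82} can be written as
\begin{equation}\label{eq:GN}
\norm{f}_{p+1}^{p+1}\norm{f}_2^{2\sigma}\le C_{GN}\left(\norm{\nabla f}_2^2\norm{f}_2^{2\sigma}\right)^a,\qquad f\in H^1,
\end{equation}
and equality holds for $f=Q$. Put
\[
m=\norm{u_0}_2^{2\sigma},\qquad m_Q=\norm{u_Q}_2^{2\sigma},\qquad w=\frac{1}{p+1}\norm{u_Q}_{p+1}^{p+1}\,m_Q .
\]
Pohozaev's identity and the equality case of \eqref{eq:GN} give
\begin{equation}\label{eq:soliton}
\norm{\nabla u_Q}_2^2\,m_Q=2aw,\qquad E[u_Q]\,m_Q=(a-1)w,\qquad \frac{C_{GN}}{p+1}=\frac{w}{(2aw)^a}.
\end{equation}

\subsection{Variance and Related Quantities}
The variance $V(t)=\int|x|^2|u(x,t)|^2\,dx$ is a positive $C^2$ function on $I$, and the virial identities \cite[Proposition 6.5.1]{Cazenave03} read
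\begin{equation}\label{eq:virial}
V'=4\int x\cdot\im[\overline u\,\nabla u]\,dx,\qquad
V''=16E[u]-\frac{16(a-1)}{p+1}\norm{u}_{p+1}^{p+1}.
\end{equation}
The hypotheses below involve the \emph{Kato kinetic energy} $\norm{\nabla|u_0|}_2^2$ of \cite{CzubakMillerRoudenko24,Miller24}, together with three scale invariant numbers:
\[
D=E[u_0]\,m-E[u_Q]\,m_Q,\qquad
A=\frac{|2\M[u_0]|^2}{32V(0)}\,m,\qquad
R=\frac{V'(0)^2}{32V(0)}\,m .
\]
The first is the height of the data above the ground state. The other two measure angular and radial motion.

\subsection{At and Below the Ground State}
For $D<0$, the solution scatters in both directions or blows up in both directions according as $\norm{\nabla u_0}_2^2\,m$ is smaller or larger than $\norm{\nabla u_Q}_2^2\,m_Q$. Scattering was proved in \cite{HolmerRoudenko08,DuyckaertsHolmerRoudenko08,FangXieCazenave11,Guevara14}, with no assumption on the variance, by the concentration-compactness method of Kenig and Merle \cite{KenigMerle06}. Dodson and Murphy \cite{DodsonMurphy18} later found a proof based on an interaction Morawetz estimate. The case $D=0$ is classified in \cite{CamposFarahRoudenko22}.

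\subsection{Above the Ground State}
For $D>0$, Duyckaerts and Roudenko \cite{DuyckaertsRoudenko15} obtained scattering and blow-up in one time direction under the assumption $D\le R$ and a sign condition on $V'(0)$. Miller \cite{Miller24} (see also \cite{Miller25}) relaxed this assumption to $D\le A+R$, and obtained results in both time directions when $D\le A$.

In both papers, the virial identity serves to keep the potential energy a fixed distance below that of the soliton. Scattering is then deduced from a separate theorem, \cite[Theorem 3.7]{DuyckaertsRoudenko15}, whose proof uses concentration-compactness. Dinh \cite{Dinh20} reproved such a criterion by the method of Dodson and Murphy. Recently Hamano \cite{Hamano26} recast the theorem of Duyckaerts and Roudenko in terms of the action, using a profile decomposition for the scattering step. We will see that for finite variance data this step can be avoided altogether.

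\subsection{Main Results}
The blow-up conditions are expressed through the functions
\[
P(x)=\frac x2-\frac{C_{GN}}{p+1}x^a,\qquad
P^*(x)=E[u_Q]\,m_Q-P\left(x+\norm{\nabla u_Q}_2^2\,m_Q\right)
\]
of \cite{Miller24}. We abbreviate
\[
\Theta(x)=P^*\left(\frac{8x}{N(p-1)-4}\right),\qquad x\ge0.
\]
The following is the main theorem of \cite{Miller24}, Theorem 1.7 there, with the decay estimate \eqref{eq:decay} added.

\begin{thm}\label{thm:both}
Let $N\ge2$ and $0<s_c<1$. Let $u_0\in H^1$ with $|x|u_0\in L^2$ satisfy $0<D\le A$.
\begin{itemize}
\item \textup{(Existence)} If
\begin{equation}\label{eq:below}
\norm{\nabla|u_0|}_2^2\,m<\norm{\nabla u_Q}_2^2\,m_Q,
\end{equation}
then $u$ is global and scatters in $H^1$ in both time directions. Moreover, for all $t\in\R$,
\begin{equation}\label{eq:decay}
\norm{u(t)}_{p+1}^{p+1}\,m<\norm{u_Q}_{p+1}^{p+1}\,m_Q\,\min\left\{1,\frac{V(0)}{V(t)}\right\}^{a}\le C(u_0)\,(1+|t|)^{-\frac{N(p-1)}2}.
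\end{equation}
\item \textup{(Blow-Up)} Suppose that
\begin{equation}\label{eq:above}
\norm{\nabla|u_0|}_2^2\,m>\norm{\nabla u_Q}_2^2\,m_Q,
\end{equation}
and that either
\begin{equation}\label{eq:cond1}
V'(0)=0\quad\text{and}\quad A>D+\Theta(D),
\end{equation}
or, for some $\lambda>1$,
\begin{equation}\label{eq:cond2}
A>\lambda\left[D+\Theta\left(D+\frac{2R}{\lambda-1}\right)\right].
\end{equation}
Then $u$ blows up in finite time in both time directions.
\end{itemize}
\end{thm}

\begin{remark}
In \cite{Miller24}, the bracket in \eqref{eq:cond2} is written as $G\big(D,\frac{32R}{\lambda-1}\big)$, where $G(x,y)=x+P^*\big(\frac{16x+y}{2N(p-1)-8}\big)$. That paper also requires $A>\lambda D$, which we do not need to assume separately.
\end{remark}

The same lemmas prove the companion result in one time direction, \cite[Theorem 1.10]{Miller24}.

\begin{thm}\label{thm:one}
Let $N\ge2$ and $0<s_c<1$. Let $u_0\in H^1$ with $|x|u_0\in L^2$ satisfy $0<D\le A+R$.
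\begin{itemize}
\item \textup{(Existence)} If \eqref{eq:below} holds and $V'(0)\ge0$, then $T^*=\infty$, $u$ scatters in $H^1$ forward in time, and \eqref{eq:decay} holds for $t\ge0$.
\item \textup{(Blow-Up)} Let $F(x)=x+\Theta(x)$ for $x\ge0$ and $F(x)=0$ for $x\le0$. If \eqref{eq:above} holds, $V'(0)<0$, and $A>F(D-R)$, then $T^*<\infty$.
\end{itemize}
\end{thm}

The idea behind \eqref{eq:decay} is as follows. If a fixed profile is dilated at constant mass, then $\norm{u}_{p+1}^{p+1}$ is proportional to $V^{-a}$. We show in Lemma \ref{lem:barrier} that this dilation law, started at the level of the soliton, is a barrier which the solution cannot touch. Since $V$ grows quadratically, the solution then decays as fast as a free wave.

This barrier is the new ingredient; the others are known. The inequality in Lemma \ref{lem:reduction} is due to Miller \cite[Lemmas 2.2 and 2.4]{Miller24}. Without the angular term it goes back to \cite[Lemma 2.1]{DuyckaertsRoudenko15}, which follows an idea of Banica \cite{Banica04}. As in \cite{DuyckaertsRoudenko15}, we follow the potential energy in time, rather than the Kato kinetic energy. The function $\Phi$ in Lemma \ref{lem:barrier} is a mechanical energy for the variance. Energies of the same form were used to prove blow-up by Lushnikov \cite{Lushnikov95} and in \cite{HolmerPlatteRoudenko10,DuyckaertsRoudenko15}. The passage from $L^{p+1}$ decay to scattering is classical \cite{GinibreVelo79}, \cite[Chapter 7]{Cazenave03}. Our blow-up proofs are condensed forms of the arguments in \cite{DuyckaertsRoudenko15,Miller24}, which descend from the convexity method \cite{Glassey77}. Only the classical facts stated above and the chain rule for $|u|$ are used without proof.

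\section{Kato Kinetic Energy and the Scalar Reduction}

\subsection{Two Relations for the Variance}
We normalize the potential energy, the Kato kinetic energy and the variance by
\[
y(t)=\left(\frac{m\norm{u(t)}_{p+1}^{p+1}}{(p+1)w}\right)^{1/a},\qquad
k(t)=\frac{m\norm{\nabla|u(t)|}_2^2}{2aw},\qquad
v(t)=\frac{m\,V(t)}{16w}.
\]
The functions $y$ and $v$ are positive and continuous. Put $v_0=v(0)$, $\delta=D/w$ and $\ell=\frac{m}{16w}|2\M[u_0]|$, so that
\begin{equation}\label{eq:dictionary}
\frac{m}{w}E[u]=\delta+a-1,\qquad \frac Aw=\frac{\ell^2}{2v_0},\qquad \frac Rw=\frac{v'(0)^2}{2v_0}.
\end{equation}
Finally, let
\[
\psi(s)=s^a-1-a(s-1),\qquad s\ge0 .
\]
This function decreases strictly on $[0,1]$, vanishes at $1$, and increases strictly on $[1,\infty)$.

\begin{lemma}\label{lem:reduction}
On the interval $I$,
\begin{gather}
v''=\delta+(a-1)(1-y^a),\label{eq:ode}\\
\frac{(v')^2+\ell^2}{2v}-\delta\le\psi(y).\label{eq:constraint}
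\end{gather}
Moreover, \eqref{eq:below} implies $y(0)<1$. If $D\le A+R$, then \eqref{eq:above} implies $y(0)>1$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ode} is the second identity in \eqref{eq:virial}. Next, let $h=\im[\overline u\,\nabla u]/|u|$ where $u\ne0$, and $h=0$ elsewhere. Almost everywhere, $\nabla|u|=\re[\overline u\,\nabla u]/|u|$ on $\{u\ne0\}$, while $\nabla u$ and $\nabla|u|$ vanish on $\{u=0\}$ \cite[Theorems 6.17 and 6.19]{LiebLoss01}. Hence $|\nabla u|^2=|\nabla|u||^2+|h|^2$. We also have
\[
(V',2\M[u])=4\int|u|\,(x\cdot h,\;h\wedge x)\,dx,
\]
and the vector $(x\cdot h,\,h\wedge x)$ has length $|x||h|$ by Lagrange's identity. The Cauchy--Schwarz inequality gives
\[
\frac{(V')^2+|2\M[u]|^2}{32V}\le\frac12\norm{h}_2^2=E[u]-\frac12\norm{\nabla|u|}_2^2+\frac1{p+1}\norm{u}_{p+1}^{p+1}.
\]
After multiplication by $m/w$, this becomes
\begin{equation}\label{eq:withk}
\frac{(v')^2+\ell^2}{2v}-\delta\le y^a-1-a(k-1).
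\end{equation}
By \eqref{eq:GN} for $f=|u|$ and \eqref{eq:soliton}, we have $y\le k$, and \eqref{eq:constraint} follows.

Condition \eqref{eq:below} says that $k(0)<1$, so it implies $y(0)<1$. Condition \eqref{eq:above} says that $k(0)>1$. If $D\le A+R$, the left side of \eqref{eq:withk} is nonnegative at $t=0$, and so $y(0)>1$.
\end{proof}

\subsection{The Nonlinear Conditions}
By \eqref{eq:soliton}, $P(2aws)=w(as-s^a)$. Since $\frac8{N(p-1)-4}=\frac2{a-1}$, it follows that
\begin{equation}\label{eq:Psi}
\Psi(\xi)\coloneqq\frac{\Theta(w\xi)}{w}=\psi\left(1+\frac{\xi}{a(a-1)}\right),\qquad\xi\ge0.
\end{equation}

\begin{lemma}\label{lem:concave}
Suppose $y(0)>1$ and $\xi\ge0$. If $\psi(y)>\Psi(\xi)$ on an interval $J\subset I$ containing $0$, then $v''<\delta-\xi$ on $J$.
\end{lemma}

\begin{proof}
On $J$ we have $\psi(y)>0$, so $y\ne1$, and therefore $y>1$. Then \eqref{eq:Psi} gives $y-1>\frac{\xi}{a(a-1)}$. Thus $(a-1)(y^a-1)\ge a(a-1)(y-1)>\xi$, and we conclude by \eqref{eq:ode}.
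\end{proof}

\section{Global Existence and Blow-Up}

\subsection{The Barrier and Scattering}

\begin{lemma}\label{lem:barrier}
Suppose that $\delta>0$, $y(0)<1$, and
\begin{equation}\label{eq:start}
\max\{v'(0),0\}^2+\ell^2\ge2\delta v_0 .
\end{equation}
Then $y<b$ on $[0,T^*)$, where $b=\min\{1,v_0/v\}$.
\end{lemma}

\begin{proof}
Define
\[
\Phi=\frac{(v')^2+\ell^2}{2}-\delta v-v\,\psi(b).
\]
The term $v\psi(b)$ equals $0$ when $v\le v_0$, and equals $v_0^av^{1-a}-av_0+(a-1)v$ when $v\ge v_0$. It is therefore a $C^1$ function of $v$, with derivative $(a-1)(1-b^a)$. By \eqref{eq:ode} and \eqref{eq:constraint},
\[
\Phi'=(a-1)(b^a-y^a)\,v',\qquad\Phi\le v\left(\psi(y)-\psi(b)\right).
\]

We have $y(0)<1=b(0)$. Suppose there is a first time $T>0$ at which $y=b$. Then $\Phi(T)\le0$. On $[0,T)$ we have $y<b\le1$, so $v''>0$ by \eqref{eq:ode}, and $\Phi'$ has the sign of $v'$.

If $v'(0)\ge0$, then $v'>0$ on $(0,T)$, so $\Phi(T)>\Phi(0)\ge0$ by \eqref{eq:start}. If $v'(0)<0$, let $t_0$ be the point where $v$ attains its minimum on $[0,T]$. Then $v(t_0)<v_0$, so $b(t_0)=1$. Also $v'>0$ on the (possibly empty) interval $(t_0,T)$. Using \eqref{eq:start} again,
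\[
\Phi(T)\ge\Phi(t_0)\ge\frac{\ell^2}2-\delta v(t_0)>\frac{\ell^2}2-\delta v_0\ge0 .
\]
Both cases contradict $\Phi(T)\le0$.
\end{proof}

\begin{lemma}\label{lem:scatter}
Under the hypotheses of Lemma \ref{lem:barrier}, $T^*=\infty$, \eqref{eq:decay} holds for $t\ge0$, and $u$ scatters forward in time.
\end{lemma}

\begin{proof}
Since $y<1$, conservation of mass and energy gives $K\coloneqq\sup_{0\le t<T^*}\norm{u(t)}_{H^1}<\infty$. Hence $T^*=\infty$. By \eqref{eq:ode}, $v''>\delta$, so $v(t)\ge v_0+v'(0)t+\delta t^2/2$. Together with $y<b$, this proves \eqref{eq:decay} for $t\ge0$. In particular,
\[
\norm{u(t)}_r\le C(1+t)^{-2/q}.
\]
Let $\theta=\frac q{q-2}$. As $q<p+1<2p$, we have $\frac{2(p-1)\theta}{q}=\frac{2p-2}{q-2}>1$. Therefore
\[
\eta(T)\coloneqq\left(\int_T^\infty\norm{u(t)}_r^{(p-1)\theta}\,dt\right)^{1/\theta}\longrightarrow0\qquad\text{as }T\to\infty .
\]

Let $J=[T,T']$ with $0\le T<T'$, and put $X=\norm{u}_{L^q(J;W^{1,r})}<\infty$. We have $|\nabla(|u|^{p-1}u)|\le p|u|^{p-1}|\nabla u|$, $\frac1{r'}=\frac{p-1}r+\frac1r$ and $\frac1{q'}=\frac1\theta+\frac1q$. So H\"older's inequality gives
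\[
\norm{|u|^{p-1}u}_{L^{q'}(J;W^{1,r'})}\le C\eta(T)X .
\]
By Duhamel's formula and \eqref{eq:strichartz}, $X\le CK+C\eta(T)X$. Thus $X\le2CK$ once $T$ is large, uniformly in $T'$. Applying \eqref{eq:strichartz} once more, with $f=0$, we get
\[
\big\lVert e^{-iT'\Delta}u(T')-e^{-iT\Delta}u(T)\big\rVert_{H^1}
=\Big\lVert\int_T^{T'}e^{i(T'-s)\Delta}\big(|u|^{p-1}u\big)(s)\,ds\Big\rVert_{H^1}\le C'K\eta(T).
\]
Hence $e^{-it\Delta}u(t)$ is Cauchy in $H^1$ as $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

\begin{proof}
\emph{Existence.} Lemma \ref{lem:reduction} gives $y(0)<1$. Since $v'(0)\ge0$, the assumption $D\le A+R$ is \eqref{eq:start}, by \eqref{eq:dictionary}. Now apply Lemma \ref{lem:scatter}.

\emph{Blow-up.} Lemma \ref{lem:reduction} gives $y(0)>1$. Let $z=\sqrt{2v}$, so that $(z')^2=\frac{(v')^2}{2v}$, $zz''=v''-(z')^2$ and $z'(0)<0$. Put $\xi=\max\{\delta-z'(0)^2,0\}$. The assumption $A>F(D-R)$ implies, for either sign of $D-R$, that
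\[
z'(0)^2+\frac{\ell^2}{z(0)^2}-\delta>\Psi(\xi).
\]
Suppose that $z'\le z'(0)$ on some interval $[0,T]\subset I$, $T\ge0$. There $z\le z(0)$ and $(z')^2\ge z'(0)^2$, so $\psi(y)>\Psi(\xi)$ by \eqref{eq:constraint}. Lemma \ref{lem:concave} then gives $v''<\delta-\xi\le(z')^2$, that is, $z''<0$ on $[0,T]$. Taking $T=0$ shows that $z''(0)<0$. Taking $T$ to be a first zero of $z''$ shows that there is no such zero. Thus $0<z(t)\le z(0)+z'(0)t$ on $[0,T^*)$, and $T^*<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:both}}

\begin{proof}
\emph{Existence.} Lemma \ref{lem:reduction} gives $y(0)<1$. The assumption $D\le A$ reads $\ell^2\ge2\delta v_0$, so \eqref{eq:start} holds whatever the sign of $v'(0)$. Now apply Lemma \ref{lem:scatter} to $u$ and to the solution $\overline{u(x,-t)}$, which has the same values of $\delta$, $\ell$, $v_0$ and $y(0)$.

\emph{Blow-up.} Lemma \ref{lem:reduction} gives $y(0)>1$. If \eqref{eq:cond1} holds, then $R=0$ and \eqref{eq:cond2} holds for $\lambda$ close to $1$. So we may assume \eqref{eq:cond2}. By \eqref{eq:dictionary} and the continuity of $\Psi$, there is a number $\mu$ with
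\[
\mu>\frac{v'(0)^2}{(\lambda-1)v_0},\qquad\frac{\ell^2}{2\lambda v_0}-\delta>\Psi(\delta+\mu).
\]
Let $J$ be the connected component of $\{t\in I:v(t)<\lambda v_0\}$ which contains $0$. On $J$, \eqref{eq:constraint} gives $\psi(y)>\Psi(\delta+\mu)$, so $v''<-\mu$ by Lemma \ref{lem:concave}. Hence, for $t\in J$,
\[
0<v(t)\le v_0+v'(0)t-\frac\mu2t^2\le v_0+\frac{v'(0)^2}{2\mu}\le\frac{1+\lambda}2\,v_0 .
\]
Because $\frac{1+\lambda}2<\lambda$, the interval $J$ has no endpoint in $I$, so $J=I$. The parabola above is positive only on a bounded interval, so both $T_*$ and $T^*$ are finite.
\end{proof}

We close with two remarks, neither of which is used above.

\begin{remark}
The barrier also proves scattering below the ground state for data of finite variance. Suppose $\delta<0$ and \eqref{eq:below} holds. By \eqref{eq:constraint}, $\psi(y)\ge-\delta>0$, so $y\le y_1$ on $I$, where $y_1\in(0,1)$ solves $\psi(y_1)=-\delta$. Then \eqref{eq:ode} gives $v''\ge a(y_1-y_1^a)>0$. Condition \eqref{eq:start} is automatic, and in Lemma \ref{lem:barrier} we have $\Phi(t_0)\ge-\delta v(t_0)>0$. With these substitutions, the proofs of Lemmas \ref{lem:barrier} and \ref{lem:scatter} apply unchanged in both time directions.
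\end{remark}

\begin{remark}
The proof in \cite{Miller24} uses the continuity of $f\mapsto\norm{\nabla|f|}_2^2$ on $H^1$, which is Theorem 1.13 there. We did not need it, since $k$ is compared with $1$ only at $t=0$. It also follows from a standard dominated convergence argument. Let $f_n\to f$ in $H^1$, and put $\omega=\overline f/|f|$ and $\omega_n=\overline{f_n}/|f_n|$, extended by $0$ where the denominators vanish. Then
\[
\big|\nabla|f_n|-\nabla|f|\big|\le|\nabla(f_n-f)|+|\omega_n-\omega||\nabla f| .
\]
Every subsequence has a further subsequence along which $f_n\to f$ almost everywhere. Along it, the last term tends to $0$ almost everywhere, because $\nabla f=0$ almost everywhere on $\{f=0\}$. This term is bounded by $2|\nabla f|$, so $\nabla|f_n|\to\nabla|f|$ in $L^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Banica04}
V.~Banica.
\newblock Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain.
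\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 3(1):139--170, 2004.

\bibitem{CamposFarahRoudenko22}
L.~Campos, L.~G. Farah, and S.~Roudenko.
\newblock Threshold solutions for the nonlinear Schr\"odinger equation.
\newblock {\em Rev. Mat. Iberoam.}, 38(5):1637--1708, 2022.

\bibitem{Cazenave03}
T.~Cazenave.
\newblock {\em Semilinear Schr\"odinger equations}, volume 10 of {\em Courant Lecture Notes in Mathematics}.
\newblock American Mathematical Society, Providence, RI, 2003.

\bibitem{CzubakMillerRoudenko24}
M.~Czubak, I.~Miller, and S.~Roudenko.
\newblock Dichotomy results for the electromagnetic Schr\"odinger equations.
\newblock Preprint, 2024.

\bibitem{Dinh20}
V.~D. Dinh.
\newblock A unified approach for energy scattering for focusing nonlinear Schr\"odinger equations.
\newblock {\em Discrete Contin. Dyn. Syst.}, 40(11):6441--6471, 2020.

\bibitem{DodsonMurphy18}
B.~Dodson and J.~Murphy.
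\newblock A new proof of scattering below the ground state for the non-radial focusing NLS.
\newblock {\em Math. Res. Lett.}, 25(6):1805--1825, 2018.

\bibitem{DuyckaertsHolmerRoudenko08}
T.~Duyckaerts, J.~Holmer, and S.~Roudenko.
\newblock Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation.
\newblock {\em Math. Res. Lett.}, 15(6):1233--1250, 2008.

\bibitem{DuyckaertsRoudenko15}
T.~Duyckaerts and S.~Roudenko.
\newblock Going beyond the threshold: scattering and blow-up in the focusing NLS equation.
\newblock {\em Comm. Math. Phys.}, 334(3):1573--1615, 2015.

\bibitem{FangXieCazenave11}
D.~Fang, J.~Xie, and T.~Cazenave.
\newblock Scattering for the focusing energy-subcritical nonlinear Schr\"odinger equation.
\newblock {\em Sci. China Math.}, 54(10):2037--2062, 2011.

\bibitem{GinibreVelo79}
J.~Ginibre and G.~Velo.
\newblock On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case.
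\newblock {\em J. Functional Analysis}, 32(1):33--71, 1979.

\bibitem{Glassey77}
R.~T. Glassey.
\newblock On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations.
\newblock {\em J. Math. Phys.}, 18(9):1794--1797, 1977.

\bibitem{Guevara14}
C.~D. Guevara.
\newblock Global behavior of finite energy solutions to the $d$-dimensional focusing nonlinear Schr\"odinger equation.
\newblock {\em Appl. Math. Res. Express. AMRX}, (2):177--243, 2014.

\bibitem{Hamano26}
M.~Hamano.
\newblock Scattering and blow-up solutions to nonlinear Schr\"odinger equation beyond the threshold.
\newblock Preprint, arXiv:2606.15731, 2026.

\bibitem{HolmerPlatteRoudenko10}
J.~Holmer, R.~Platte, and S.~Roudenko.
\newblock Blow-up criteria for the 3D cubic nonlinear Schr\"odinger equation.
\newblock {\em Nonlinearity}, 23(4):977--1030, 2010.

\bibitem{HolmerRoudenko08}
J.~Holmer and S.~Roudenko.
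\newblock A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation.
\newblock {\em Comm. Math. Phys.}, 282(2):435--467, 2008.

\bibitem{KenigMerle06}
C.~E. Kenig and F.~Merle.
\newblock Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case.
\newblock {\em Invent. Math.}, 166(3):645--675, 2006.

\bibitem{LiebLoss01}
E.~H. Lieb and M.~Loss.
\newblock {\em Analysis}, volume 14 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, Providence, RI, second edition, 2001.

\bibitem{Lushnikov95}
P.~M. Lushnikov.
\newblock Dynamic criterion for collapse.
\newblock {\em JETP Lett.}, 62:461--467, 1995.

\bibitem{Miller24}
I.~Miller.
\newblock Scattering and blow-up in both time directions above the ground state for the focusing nonlinear Schr\"odinger equation.
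\newblock Preprint, arXiv:2412.06962, 2024.

\bibitem{Miller25}
I.~Miller.
\newblock {\em On momentum in nonlinear Schr\"odinger equations}.
\newblock PhD thesis, University of Colorado Boulder, 2025.

\bibitem{SulemSulem99}
C.~Sulem and P.-L. Sulem.
\newblock {\em The nonlinear Schr\"odinger equation}, volume 139 of {\em Applied Mathematical Sciences}.
\newblock Springer-Verlag, New York, 1999.

\bibitem{Weinstein82}
M.~I. Weinstein.
\newblock Nonlinear Schr\"odinger equations and sharp interpolation estimates.
\newblock {\em Comm. Math. Phys.}, 87(4):567--576, 1982/83.

\end{thebibliography}

\end{document}
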